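\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\hX}{\widehat X}
\newcommand{\bX}{\partial\widehat X}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Boundaries of hierarchically hyperbolic groups]{Linear Connectivity and a Stallings Theorem for Boundaries of Hierarchically Hyperbolic Groups}
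\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hierarchically hyperbolic group has a largest acylindrical action, on its \emph{maximized hyperbolic space}. We show that the Gromov boundary of this space, when nonempty, is connected exactly when every codimension-one subgroup contains a Morse element. We also show that a connected boundary is always linearly connected and has no cut points. The second result holds for a general class of acylindrical actions of finitely presented groups, and it extends the cut point theorem of Bowditch and Swarup to spaces that are not locally compact.

As an application, we settle a conjecture of Mu relating disconnected boundaries to splittings over subgroups of products. The conjecture fails as stated, even up to finite index. It holds for every hierarchically hyperbolic group once such splittings are replaced by codimension-one subgroups that stabilize a product region.
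\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main theorem}
Two theorems govern the connectivity of the boundary of an infinite hyperbolic group. By Stallings' theorem \cite{Sta71}, the boundary is disconnected exactly when the group splits over a finite subgroup. By work of Bestvina--Mess, Bowditch, Swarup and Bonk--Kleiner \cite{BM91,Bow99,Swa96,BK05}, a connected boundary has no cut points and is \emph{linearly connected}: any two points lie in a compact connected set whose diameter is at most a fixed multiple of their distance. We prove versions of both theorems for all hierarchically hyperbolic groups (HHGs).

This class, introduced by Behrstock--Hagen--Sisto \cite{BHS17,BHS19}, contains hyperbolic groups, mapping class groups and compact special groups. An HHG $G$ comes with a family of hyperbolic spaces $\CC U$, indexed by \emph{domains} $U$ that $G$ permutes. There is a top domain $S$, and $G$ acts acylindrically on $\CC S$. Every other domain is called \emph{proper} and determines a product region in $G$. Abbott--Behrstock--Durham \cite{ABD21} showed that the structure can be chosen so that the elements acting loxodromically on $\CC S$ are precisely the Morse elements. For this choice, $\CC S$ is the \emph{maximized hyperbolic space} $\hX$. For a mapping class group it is the curve graph. In general $\hX$ is not proper and $\bX$ is not compact.

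Mu \cite{Mu26} recently treated right-angled Coxeter groups. He proved that a connected boundary $\bX$ is linearly connected. He also proved that a one-ended group in this class, with $\hX$ unbounded, has disconnected boundary if and only if it splits over a subgroup of an \emph{unbounded product subgroup}, that is, of a direct product of two infinite subgroups. He conjectured the latter equivalence for all one-ended HHGs with $\hX$ unbounded \cite[Conjecture~1.8]{Mu26}.

Recall that a subgroup $H\le G$ has \emph{codimension one} if the Schreier graph of $H$ has more than one end. Every subgroup over which $G$ splits is an example.

\begin{thm}\label{main}
Let $G$ be a hierarchically hyperbolic group whose maximized hyperbolic space $\hX$ is unbounded. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bX$ is connected.
\item $\bX$ is linearly connected in a visual metric and has no cut points.
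\item $\hX$ is one-ended.
\item $G$ is one-ended, and no codimension-one subgroup of $G$ fixes a proper domain.
\item Every codimension-one subgroup of $G$ contains a Morse element.
\item The Morse boundary of $G$ is connected.
\end{enumerate}
Conditions \textup{(a)--(d)} are also equivalent when $\hX$ is replaced by the top-level space of any HHG structure on $G$, provided that this space is unbounded.
\end{thm}

The implication (c)$\Rightarrow$(b) does not use the hierarchy. Let $X$ be the Cayley graph of $G$ for a finite generating set, and let $\hX$ be the Cayley graph for a larger, possibly infinite, generating set. We call $\hX$ a \emph{cone-off} of $G$ if the endpoints of each edge of $\hX$ are joined by a path in $X$ whose diameter in $\hX$ is at most a fixed constant $\kappa$. Up to equivariant quasi-isometry, examples include $X$ itself, the graph obtained by coning off the cosets of finitely many finitely generated subgroups, and the top-level space of any HHG.

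\begin{thm}\label{cutpoint}
Let $G$ be a finitely presented group, and let $\hX$ be a hyperbolic cone-off of $G$ on which $G$ acts acylindrically. If $\hX$ is one-ended, then $\bX$ is linearly connected and has no cut points.
\end{thm}

We give three applications. First, the Morse boundary is a quasi-isometry invariant \cite{Cor17}, so Theorem~\ref{main} has the following immediate consequence.

\begin{cor}
Among hierarchically hyperbolic groups that contain a Morse element, having a codimension-one subgroup without Morse elements is a quasi-isometry invariant.
\end{cor}

Second, linear connectedness can now be verified without constructing any paths.

\begin{cor}\label{examples}
Let $G$ be an HHG with unbounded top-level space $\CC S$. Then $\partial\CC S$ is linearly connected and has no cut points in each of the following cases.
\begin{enumerate}
\item $G$ has property \textup{(T)}.
\item $G$ has an infinite, finitely generated normal subgroup $N$ of infinite index, and the stabilizer of each proper domain has image of infinite index in $G/N$.
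\end{enumerate}
\end{cor}

Case (2) applies, for instance, to the surface group extensions of lattice Veech groups \cite{DDLS24}, where each proper domain is associated with a cusp of the Veech group.

Third, we settle Mu's conjecture. The equivalence (a)$\Leftrightarrow$(d) differs from it in two ways: splittings are replaced by codimension-one subgroups, and product subgroups are replaced by stabilizers of domains. Both changes are necessary.

\begin{thm}\label{splittings}
Consider one-ended HHGs $G$ with unbounded maximized hyperbolic space $\hX$.
\begin{enumerate}
\item There is such a group with $\bX$ disconnected that admits no splitting at all.
\item There is such a group with $\bX$ disconnected in which no finite-index subgroup splits over a subgroup of an unbounded product subgroup.
\item Suppose that $\Stab(U)$ is separable in $G$ for every proper domain $U$ with $\CC U$ unbounded. Then $\bX$ is disconnected if and only if a finite-index subgroup of $G$ splits over a subgroup that fixes a proper domain.
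\end{enumerate}
\end{thm}

The hypothesis of (3) holds for compact special groups, since there the relevant stabilizers are convex-cocompact and hence separable \cite{HW08}.

\subsection{Related work}

\emph{Connectivity of non-compact boundaries.}
Gabai \cite{Gab09} proved that the boundary of the curve graph is path connected and locally path connected in complexity at least two, and Wright \cite{Wri24} proved that it is linearly connected. Choi--Talbott \cite{CT26} study linear connectedness for random quotients, and Bestvina--Chaika--Hensel \cite{BCH23} prove path connectedness and local path connectedness for free factor complexes of large rank. The closest work is that of Mu \cite{Mu26}, which relies on the combinatorics of the Davis complex. To our knowledge, it was not known for a general HHG that one-endedness of $\hX$ implies connectedness of $\bX$, or that connectedness implies local connectedness.

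\emph{Cut points.}
Our proof of Theorem~\ref{cutpoint} follows the plan of Bowditch \cite{Bow99}, Levitt \cite{Lev98} and Swarup \cite{Swa96}: a cut point gives an action on a real tree, and the theory of splittings over two-ended groups rules this action out. The reduction of local connectedness to cut points is due to Bestvina--Mess \cite{BM91}. For the compact Bowditch boundary of a relatively hyperbolic group, see \cite{DH24,MS20}. These works use a convergence action on a compact space. In its place we use the compactness of the space of horofunctions, as Maher--Tiozzo did for random walks \cite{MT18}, and we build the tree from subsets of the group.

\emph{Splittings and Morse boundaries.}
Cordes--Levcovitz \cite{CL25} characterized the right-angled Coxeter groups with connected Morse boundary. Cordes--Karrer--Ruane \cite{CKR26} use splittings to describe components of Morse boundaries. The implication (f)$\Rightarrow$(a) of Theorem~\ref{main} is \cite[Corollary~4.4]{Mu26}. Our Proposition~\ref{repetitive} is an analogue, for certain subsets of an HHG, of the results of \cite{DHS17,PS23} that attach a finite invariant set of domains to a subgroup. The use of separability in Theorem~\ref{splittings}(3) goes back to Scott \cite{Sco77}.

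\subsection{Outline of the proof}
Suppose that $\hX$ is not one-ended. Then $G$ can be cut in two along a frontier that is bounded in $\hX$, although this frontier may run through infinitely many product regions. After a normalization, such cuts form a compact space. In a minimal subsystem, every finite pattern in the frontier reappears near every point of the frontier. A counting argument shows that these recurrences preserve a finite set of domains. The frontier therefore lies close to a single domain stabilizer.

Suppose instead that $\hX$ is one-ended. The main step is to show that no horoball separates $\hX$. If one did, then the translates of a well-chosen complementary component would be nested and would have finite stabilizers. They would define an action on a real tree, which acylindricity forces to be non-nesting. Every cyclic subgroup of codimension one would fix a point of this tree, and this is incompatible with the JSJ decomposition of $G$. Once horoballs are known not to separate, compactness gives a uniform rule for pushing edges of $X$ away from the basepoint. Iterating the rule gives paths in $\bX$.

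\subsection{Open questions}
Our examples leave one version of Mu's conjecture undecided.

\begin{qn}
If $G$ is an HHG and $\bX$ is disconnected, must a finite-index subgroup of $G$ split over a subgroup without Morse elements?
\end{qn}

In Theorem~\ref{cutpoint}, finite presentability is used only through the results in Subsection~\ref{trees}.

\begin{qn}
Does Theorem~\ref{cutpoint} hold for finitely generated groups?
\end{qn}

\subsection{Organization}
Section~\ref{background} states the results that we quote. Section~\ref{disconnected} introduces cuts and shows that elliptic codimension-one subgroups disconnect the boundary. Section~\ref{stallings} proves the converse for HHGs. Section~\ref{horoballs} shows that horoballs do not separate. Section~\ref{linear} proves Theorems~\ref{main} and~\ref{cutpoint} and Corollary~\ref{examples}. Section~\ref{application} proves Theorem~\ref{splittings}.

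\section{Background}\label{background}

We fix notation and collect facts about hyperbolic cone-offs, codimension-one subgroups, real trees and hierarchical structures.

\subsection{Cone-offs and their boundaries}\label{setup}
Unless stated otherwise, $G$ is finitely presented and not virtually cyclic, and $\hX$ is an unbounded hyperbolic cone-off on which $G$ acts acylindrically. Both $X$ and $\hX$ have vertex set $G$. We write $d_X$ and $d$ for their metrics, and $|u|=d(1,u)$. For subsets of $G$, the word \emph{bounded} refers to $d$, whereas \emph{path}, \emph{connected} and \emph{component} refer to $X$. The graph $\hX$ is \emph{one-ended} if removing any bounded set from $\hX$ leaves exactly one unbounded component of $\hX$.

We write $\gp ab_p$ for the Gromov product on $G\cup\bX$ and omit $p$ when $p=1$. Fix $\delta$ such that $\gp ac_p\ge\min\{\gp ab_p,\gp bc_p\}-\delta$ always holds. Replacing each edge of a geodesic of $\hX$ by a path in $X$, we see that any $u,v\in G$ are joined by a path whose vertices $w$ satisfy
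\begin{equation}\label{lift}
\gp wu\ge \gp uv-\kappa .
\end{equation}
For small $\epsilon>0$, the function $\rho(a,b)=e^{-\epsilon\gp ab}$ satisfies
\begin{equation}\label{chain}
\rho(a_0,a_n)\le 4\sum_{i=1}^n\rho(a_{i-1},a_i)\qquad (a_0,\dots,a_n\in G\cup\bX),
\end{equation}
and its restriction to $\bX$ is comparable to a visual metric; see \cite{DSU17}.

For $\xi\in\bX$, put $b_\xi(v)=|v|-2\gp v\xi$. A \emph{horoball} centered at $\xi$ is a set $\{v\in G: b_\xi(v)\le t\}$. Its points satisfy
\begin{equation}\label{horo}
\gp v\xi\ge (|v|-t)/2 .
\end{equation}
Hence a sequence in the horoball with $|v_n|\to\infty$ converges to $\xi$. We have
\[
b_{g\xi}(gv)=b_\xi(v)+b_{g\xi}(g)+O(\delta),
\]
so a translate of a horoball lies in a horoball.

A subgroup is \emph{elliptic} if it is bounded in $\hX$. By \cite[Theorem~1.1]{Osi16}, every subgroup is elliptic, or is virtually cyclic and contains a loxodromic element, or contains independent loxodromic elements. The group $G$ is of the third kind. An elliptic subgroup that fixes a point of $\bX$ moves every point of a ray by a bounded amount, so it is finite by acylindricity. Thus the stabilizer of a boundary point is either finite, or virtually cyclic with a loxodromic element.

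We also use standard facts on dynamics \cite{DSU17}. The space $\bX$ has no isolated points, all orbits in it are dense, and each nonempty open subset contains both fixed points $g^\pm$ of some loxodromic element $g$. Given neighborhoods of $g^+$ and $g^-$ in $G\cup\bX$, all large powers of $g$ map the complement of the second into the first.

\subsection{Codimension-one subgroups}
For $A\subset G$, write $A^c=G\setminus A$. The \emph{frontier} $\Fr A$ is the set of endpoints of the edges of $X$ that join $A$ to $A^c$. A set is \emph{$H$-finite} if it lies in finitely many cosets $Hg$, or equivalently in a $d_X$-neighborhood of $H$. A subgroup $H$ has codimension one if and only if there is an $H$-invariant set $D\subset G$ such that $\Fr D$ is $H$-finite but neither $D$ nor $D^c$ is. We call $D$ a \emph{witness} for $H$. The trivial subgroup has codimension one exactly when $G$ has more than one end.

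\subsection{Real trees and JSJ decompositions}\label{trees}
An action by homeomorphisms on an $\R$-tree is \emph{non-nesting} if no element maps a closed arc properly into itself. Arcs are nondegenerate, and arc stabilizers are pointwise stabilizers. In a non-nesting action, an element without a fixed point preserves a line on which it acts as a translation \cite{Lev98}.

\begin{thm}[Levitt \cite{Lev98}]\label{levitt}
Suppose that a finitely presented group has a non-nesting action on an $\R$-tree $T$ with no global fixed point. Let $H_1,\dots,H_n$ be finitely generated subgroups, each fixing a point of $T$. Then the group has an isometric action on an $\R$-tree $T_0$ with no global fixed point, such that each $H_i$ fixes a point of $T_0$ and every subgroup fixing an arc of $T_0$ fixes an arc of $T$.
\end{thm}

The next statement is a special case of the relative form of the Rips--Bestvina--Feighn theorem on stable actions.

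\begin{thm}[{\cite[Section~9]{BF95}; see also \cite[Section~9]{GL15}}]\label{rips}
Let a finitely presented group $V$ act isometrically on an $\R$-tree, with no global fixed point and with finite arc stabilizers of bounded order. Let $H_1,\dots,H_n$ be finitely generated subgroups, each fixing a point. Then either $V$ is virtually abelian, or $V$ has a nontrivial splitting over a finite or two-ended subgroup in which each $H_i$ is conjugate into a vertex group.
\end{thm}

\begin{thm}[JSJ decomposition \cite{DS99,GL17}]\label{jsj}
A finitely presented one-ended group $G$ is the fundamental group of a finite minimal graph of groups, possibly a single vertex, with two-ended edge groups and finitely presented vertex groups. Each vertex group $V$ is of one of the following types.
\begin{enumerate}
\item \emph{Rigid:} $V$ fixes a point in every splitting of $G$ over virtually cyclic subgroups.
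\item \emph{Hanging Fuchsian:} $V$ acts properly and cocompactly on a convex subset $\Omega$ of the hyperbolic plane with nonempty interior and geodesic boundary. Each incident edge group stabilizes a boundary line, and each boundary line is stabilized by a $V$-conjugate of an incident edge group.
\item $V$ is virtually $\Z^2$.
\end{enumerate}
\end{thm}

\subsection{Hierarchically hyperbolic groups}\label{hhg}
We refer to \cite{BHS19} for the definition. Let $\fS$ be the set of domains of an HHG $G$, ordered by nesting $\sqsubseteq$, with projections $\pi_U$ to the spaces $\CC U$. As usual, we take the projections to be coarsely surjective and exactly equivariant \cite{DHS17}. Put $d_U(x,y)=\operatorname{diam}(\pi_U(x)\cup\pi_U(y))$. The \emph{level} of $U$ is the maximal length of a chain of domains with top element $U$. There are finitely many levels, they are preserved by $G$, and $S$ is the only domain of the highest level. There is a constant $E$ with the following properties.
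\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{lip} Each $d_U$ satisfies the triangle inequality, $d_{gU}(gx,gy)=d_U(x,y)$, and $d_U\le E\,d_X+E$.
\item\label{uniq} (Uniqueness.) For each $C$, if $d_X(x,y)$ is large enough, then $d_U(x,y)\ge C$ for some $U$.
\item\label{pass} (Passing up \cite[Lemma~2.5]{BHS19}.) For each $C$ there is $N$ such that, if $U_1,\dots,U_N$ are distinct domains with $d_{U_i}(x,y)\ge E$, then some $U_i$ is properly nested in a domain $W$ with $d_W(x,y)\ge C$.
\item\label{ell} The stabilizer of a proper domain has bounded orbits in $\CC S$.
\end{enumerate}

The group $G$ is finitely presented \cite{BHS19} and acts acylindrically on $\CC S$ \cite{BHS17}. For large $R$, the space $\CC S$ is equivariantly quasi-isometric to the Cayley graph of $G$ for the generating set $\{g: d_S(1,g)\le R\}$. Any two elements of $G$ are joined by a uniform quasi-geodesic that projects to a uniform unparametrized quasi-geodesic in $\CC S$ \cite[Theorem~4.4]{BHS19}. Hence this Cayley graph is a cone-off, and we use it as our model $\hX$ for $\CC S$.

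For the maximized structure, a quasi-geodesic in $X$ is Morse if and only if it is a quasi-geodesic in $\hX$, with control of constants in both directions \cite{ABD21}. This gives a continuous injection $\iota\colon\partial_MG\to\bX$ from the Morse boundary, and the image of $\iota$ is dense \cite[Corollary~4.4]{Mu26}.

\section{Disconnectedness of the Gromov boundary}\label{disconnected}

In this section we translate separation properties of $\hX$ and $\bX$ into statements about subsets of $G$. We then show that an elliptic codimension-one subgroup disconnects $\bX$.

Fix three loxodromic elements with distinct attracting points $\zeta_1,\zeta_2,\zeta_3$. Repeating a word for each of them gives three rays $\gamma_1,\gamma_2,\gamma_3$ in $X$. They start at $1$ and are quasi-geodesics in $\hX$.

\begin{lem}[Escaping rays]\label{escape}
There is a constant $c$ such that, for all $u\in G$ and $p\in G\cup\bX$, at least two indices $i$ satisfy $\gp{u\gamma_i(k)}{p}_u\le c$ for all $k$. If $p\in G$, then for such $i$,
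\begin{equation}\label{away}
d(p,u\gamma_i(k))\ge d(p,u)+|\gamma_i(k)|-2c .
\end{equation}
\end{lem}

\begin{proof}
The products $\gp{\gamma_i(k)}{\gamma_j(l)}$ with $i\neq j$ are bounded, say by $c-\delta$. By hyperbolicity, at most one index fails the first inequality. The second inequality restates the first.
\end{proof}

We say that such a ray $u\gamma_i$ \emph{escapes from} $p$.

\begin{defn}[Cuts]
For $A\subset G$, let $A^\infty$ be the set of points of $\bX$ that have a neighborhood in $G\cup\bX$ whose vertices all lie in $A$. This is an open set. We call $A$ a \emph{cut} if $A^\infty$ and $(A^c)^\infty$ are both nonempty. A \emph{bounded cut} is a cut with bounded frontier. A \emph{horocut} is a cut whose frontier lies in a horoball.
\end{defn}

Every bounded cut is a horocut.

\begin{lem}[Sides at infinity]\label{sides}
Let $A,B\subset G$ and $\zeta\in\bX$.
\begin{enumerate}
\item If $\zeta$ is not a limit point of $B$, then $\zeta\in D^\infty$ for some component $D$ of $G\setminus B$. In particular, if $\zeta$ is not a limit point of $\Fr A$, then $\zeta\in A^\infty\cup(A^c)^\infty$.
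\item If $A$ is unbounded and $\Fr A$ is bounded, then $A^\infty\ne\emptyset$.
\item If $A$ is a cut, then every finite-index subgroup of $G$ contains an element $g$ such that $gA\subset A^c$ and $A^c\setminus gA$ is unbounded.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{lift}, two vertices close enough to $\zeta$ are joined by a path that misses $B$. This proves (1). For (2), take $u\in A$ with $|u|$ large. By \eqref{away}, a ray from $u$ that escapes from $1$ misses $\Fr A$, so it stays in $A$. Its endpoint lies in $A^\infty$ by (1). For (3), take a suitable large power of a loxodromic element with both fixed points in $(A^c)^\infty$.
\end{proof}

\begin{lem}[Ends of $\hX$]\label{ends}
The graph $\hX$ is one-ended if and only if there is no bounded cut. If $\hX$ is not one-ended, then $\bX$ is disconnected. If $\hX$ is one-ended, then every set with bounded frontier is bounded or has bounded complement.
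\end{lem}

\begin{proof}
Let $A$ be a bounded cut. By Lemma~\ref{sides}(1), the nonempty open sets $A^\infty$ and $(A^c)^\infty$ partition $\bX$. Every edge of $\hX$ from $A$ to $A^c$ has its endpoints within $\kappa$ of $\Fr A$. So a bounded set separates in $\hX$ the tails of two quasi-geodesic rays, one ending in $A^\infty$ and one ending in $(A^c)^\infty$.

Conversely, the complement in $\hX$ of a bounded set always has an unbounded component, since it contains a tail of $\gamma_1$. If it has two, then the vertex set of one of them is a bounded cut by Lemma~\ref{sides}(2). The last assertion also follows from Lemma~\ref{sides}(2).
\end{proof}

\begin{prop}\label{deep}
Let $H$ be a codimension-one subgroup with witness $D$. If $H$ is elliptic, or is generated by a loxodromic element, then $D$ is a cut. In particular, if $G$ has an elliptic codimension-one subgroup, then $\hX$ is not one-ended and $\bX$ is disconnected.
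\end{prop}

\begin{proof}
Put $p=q=1$ if $H$ is elliptic. Otherwise let $p,q$ be the fixed points of the generator. Given $u\in D$, Lemma~\ref{escape} provides a ray $u\gamma_i$ that escapes from both $p$ and $q$. There is a constant $C$, independent of $u$, such that
\[
\gp{u\gamma_i(k)}{w}_u\le C\qquad\text{for all }k\text{ and all }w\in\Fr D .
\]
In the elliptic case this holds because $\Fr D$ is bounded. In the other case $\Fr D$ lies near a quasi-geodesic from $p$ to $q$, so each $w\in \Fr D$ is uniformly close to a uniform quasi-geodesic ray from $u$ to $p$ or to $q$.

It follows that $u\zeta_i$ is not a limit point of $\Fr D$. Moreover, if $u\gamma_i(k)\in\Fr D$, then $|\gamma_i(k)|\le C$, so $k\le k_0$ for some $k_0$ independent of $u$. Since $D$ is not $H$-finite, we may choose $u$ with $d_X(u,\Fr D)>k_0$. Then the ray stays in $D$, and $u\zeta_i\in D^\infty$. The same argument applies to $D^c$. The last sentence follows from Lemma~\ref{ends}.
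\end{proof}

\section{Repetitive cuts and domain stabilizers}\label{stallings}

In this section $G$ is an HHG and $\hX$ is the top-level space of any HHG structure. We prove the converse of Proposition~\ref{deep}, in the following form.

\begin{thm}\label{converse}
Suppose that $\hX$ is not one-ended. Then there is a bounded cut whose frontier is $K$-finite, where $K$ is either trivial or the stabilizer of a proper domain $U$ with $\CC U$ unbounded. Moreover, $K$ contains a codimension-one subgroup of $G$.
\end{thm}

A given bounded cut need not have any symmetry. We first replace it by one whose frontier has a weak form of homogeneity.

\subsection{Repetitive frontiers}

\begin{defn}[Repetitive set]
A nonempty set $\Sigma\subset G$ is \emph{repetitive} if for every finite $F\subset\Sigma$ there is $R$ with the following property: for each $\sigma\in\Sigma$, some translate $gF$ is contained in $\Sigma$ and lies in the $d_X$-ball of radius $R$ about $\sigma$.
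\end{defn}

\begin{lem}\label{minimal}
If there is a bounded cut, then there is one with repetitive frontier.
\end{lem}

\begin{proof}
Let $A_0$ be a bounded cut, and put
\[
A=\{u\in G:\text{ at least two of }u\zeta_1,u\zeta_2,u\zeta_3\text{ lie in }A_0^\infty\}.
\]
If $|u|$ is large, then at least two of the rays $u\gamma_i$ miss $\Fr A_0$, by Lemma~\ref{escape}. So $A$ and $A_0$ agree outside a bounded set. Hence $A$ is a bounded cut with $A^\infty=A_0^\infty$. Let $r$ be the $d$-diameter of $\Fr A$, and choose $k_0$ such that $|\gamma_i(k)|>r$ for all $i$ and all $k\ge k_0$.

Let $\mathcal M$ be the collection of all $B\subset G$ such that:
\begin{enumerate}[(i)]
\item $\Fr B$ contains $1$ and has $d$-diameter at most $r$;
\item for each $u\in\Fr B$ there is $i$ such that $u$ and $u\gamma_i(k_0)$ are both in $B$ or both in $B^c$.
\end{enumerate}
This is a closed subset of the compact space $2^G$. It is invariant under the moves $B\mapsto u^{-1}B$ with $u\in\Fr B$.

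If $\Fr B$ has diameter at most $r$ and $u\in\Fr B$, then the rays $u\gamma_i$ do not change sides after time $k_0$. This has two consequences. First, $u^{-1}A\in\mathcal M$ for every $u\in\Fr A$, so $\mathcal M$ is nonempty. Second, applying (ii) to both endpoints of an edge from $B$ to $B^c$ shows that every $B\in\mathcal M$ is a bounded cut.

By Zorn's lemma, $\mathcal M$ contains a minimal nonempty closed subset $\mathcal M_0$ that is invariant under the moves. Take $B\in\mathcal M_0$ and a finite set $F\subset\Fr B$. The members of $\mathcal M_0$ whose frontier contains no translate of $F$ form a closed, invariant, proper subset, which must be empty. By compactness, there are $g_1,\dots,g_n$ such that the frontier of each member of $\mathcal M_0$ contains some $g_jF$. Applying this to $\sigma^{-1}B$, for $\sigma\in\Fr B$, gives $\sigma g_jF\subset \Fr B$ for some $j$. Thus $\Fr B$ is repetitive.
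\end{proof}

\subsection{Repetitive sets lie near stabilizers}

\begin{prop}\label{repetitive}
Let $\Sigma\subset G$ be infinite, repetitive, and bounded in $\hX$. Then $\Sigma$ is $\Stab(U)$-finite for some proper domain $U$ with $\CC U$ unbounded.
\end{prop}

\begin{proof}
By \ref{uniq}, there is a level $k$ such that the numbers $d_U(x,y)$, with $U$ of level $k$ and $x,y\in\Sigma$, are unbounded. Take the largest such $k$. Domains of level $k$ are proper, because $\Sigma$ is bounded in $\hX$. Write
\[
\RR_L(x,y)=\{U\text{ of level }k: d_U(x,y)\ge L\},\qquad m(L)=\sup_{x,y\in\Sigma}|\RR_L(x,y)| .
\]
Projections of $\Sigma$ to domains of higher level are uniformly bounded, so $m(E)$ is finite by \ref{pass}. The function $m$ is nonincreasing and positive. It therefore has a constant value $m\ge1$ for all $L\ge L_0$, for some $L_0\ge E$.

Choose $x,y\in\Sigma$ such that $\UU=\RR_{2L_0}(x,y)$ has $m$ elements.

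\begin{claim*}
If $gx,gy\in\Sigma$, then $g\UU=\UU$.
\end{claim*}

Let $R$ be the repetitivity constant of $F=\{x,y,gx,gy\}$, and let $L\ge L_0+ER+E$. Choose $p,q\in\Sigma$ such that $\VV=\RR_L(p,q)$ has $m$ elements. Choose a translate $hF\subset\Sigma$ in the $d_X$-ball of radius $R$ about $q$. For each $z\in hF$, property \ref{lip} gives $\VV\subset\RR_{L_0}(p,z)$. Since $m(L_0)=m$, the two sets are equal. The triangle inequality now shows that, for $z,z'\in hF$,
\[
\RR_{2L_0}(z,z')\subset\RR_{L_0}(p,z)\cup\RR_{L_0}(p,z')=\VV .
\]
Applied to the pairs $(hx,hy)$ and $(hgx,hgy)$, this gives $h\UU\subset\VV$ and $hg\UU\subset\VV$. All three sets have $m$ elements, so $h\UU=\VV=hg\UU$. The claim follows.

Since $L$ can be arbitrarily large, the equality $h\UU=\VV$ also shows that $\CC U$ is unbounded for each $U\in\UU$.

By repetitivity applied to $\{x,y\}$, every point of $\Sigma$ is within a uniform $d_X$-distance of a point $gx$ with $gx,gy\in\Sigma$. By the claim, $\Sigma$ is $\Stab(\UU)$-finite. A finite-index subgroup of $\Stab(\UU)$ fixes each $U\in\UU$, so $\Sigma$ is $\Stab(U)$-finite.
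\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Lemmas~\ref{ends} and~\ref{minimal}, there is a bounded cut $A$ with repetitive frontier. If $\Fr A$ is finite, let $K$ be trivial. Otherwise let $K=\Stab(U)$ be given by Proposition~\ref{repetitive}.

The set $N=K\cdot\Fr A$ is $K$-finite, and it is bounded by \ref{ell}. By Lemma~\ref{sides}(1), some unbounded component $D$ of $G\setminus N$ lies in $A$. Let $H=\{k\in K:kD=D\}$. The vertices of $D$ adjacent to $N$ lie in finitely many $K$-orbits. Since $K$ permutes the components of $G\setminus N$, two such vertices in the same $K$-orbit are in the same $H$-orbit. Hence $\Fr D$ is $H$-finite. Both $D$ and $D^c\supset A^c$ are unbounded, so neither is $H$-finite. Thus $H$ has codimension one.
\end{proof}

\section{Horoballs do not separate}\label{horoballs}

We return to the general setting of Subsection~\ref{setup}. This section proves the main step toward Theorem~\ref{cutpoint}.

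\begin{thm}\label{nohorocut}
If $\hX$ is one-ended, then there is no horocut.
\end{thm}

Throughout the section we assume that $\hX$ is one-ended and that a horocut exists, and we work toward a contradiction. By Lemma~\ref{ends}, the frontier of a horocut $P$ is unbounded. By \eqref{horo}, it has a unique limit point $\xi_P$, and every sequence in $\Fr P$ that leaves all bounded sets converges to $\xi_P$.

We will use the following observation twice. A vertex in the frontier of $P_1\cap\dots\cap P_n$ lies in some $\Fr P_i$ and is within distance $1$ of every $P_j$. Lemma~\ref{ends} therefore gives:

\begin{lem}[Bounded corners]\label{corner}
Let $P_1,\dots,P_n$ be cuts. Suppose that every unbounded sequence in $\bigcup_i\Fr P_i$ has a subsequence converging to a point of $\bigcup_j(P_j^c)^\infty$. Then $P_1\cap\dots\cap P_n$ is bounded.\qed
\end{lem}

\subsection{A nested family of horocuts}

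\begin{lem}[Choice of a horocut]\label{choice}
There is a horocut $A$ with finite stabilizer such that, for each $g$ fixing $\xi_A$, either $gA=A$ or $gA\cap A=\emptyset$.
\end{lem}

\begin{proof}
Let $A_0$ be a horocut with frontier in a horoball $B_0$ centered at $\xi$, and let $H=\Stab(\xi)$. If $H$ is finite, put $H_+=H$. Otherwise $H$ fixes a second point $\xi'$ and maps onto $\Z$ with finite kernel. In that case, let $H_+$ consist of the kernel and of the loxodromic elements of $H$ with attracting point $\xi$. In both cases $H_+$ is closed under products, $H=H_+\cup H_+^{-1}$, and $b_\xi$ is bounded above on $H_+$. So $B=H_+B_0$ lies in a horoball centered at $\xi$, and $gB\subset B$ for all $g\in H_+$.

Each of $A_0^\infty$ and $(A_0^c)^\infty$ contains a point other than $\xi$. By Lemma~\ref{sides}(1), at least two components $D$ of $G\setminus B$ have $D^\infty\neq\emptyset$. Each of them is a horocut. Let $A$ be one of them, chosen so that $\xi'\in(A^c)^\infty$ if $H$ is infinite.

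Suppose that $g\in H_+$ and $gA\cap A\ne\emptyset$. Since $gA$ is a component of $G\setminus gB\supset G\setminus B$, we have $A\subset gA$. If $g$ has finite order, then $gA=A$. If $g$ is loxodromic, take $\zeta\in A^\infty\setminus\{\xi\}$. Then the points $g^{-n}\zeta$ lie in $A^\infty$ and converge to $\xi'\in(A^c)^\infty$, which is impossible. This proves the dichotomy. It also shows that $\Stab(A)$, which is contained in $H$, is finite.
\end{proof}

Fix such an $A$. Let $\HH$ be the family of all sets $gA$ and $gA^c$, where we identify two sets whose symmetric difference is bounded. This identification does not affect $P^\infty$ or $\xi_P$. Write $P\le Q$ if $P\setminus Q$ is bounded, and $P<Q$ if in addition $P\ne Q$ in $\HH$.

\begin{lem}[Nesting]\label{nested}
Let $P,Q\in\HH$ and $g\in G$.
\begin{enumerate}
\item One of $P\le Q$, $P\le Q^c$, $P^c\le Q$, $P^c\le Q^c$ holds.
\item The stabilizer of $P\in\HH$ is conjugate to the finite group $\Stab(A)$.
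\item If $gP<P$ and $g$ is loxodromic, then $g^+\in P^\infty$ and $g^-\in(P^c)^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\xi_P=\xi_Q$, apply Lemma~\ref{choice}. Otherwise, after passing to complements, we may assume that $\xi_Q\in(P^c)^\infty$ and $\xi_P\in(Q^c)^\infty$. Then $P\cap Q$ is bounded by Lemma~\ref{corner}.

(2) An element that fixes the class of $A$ fixes $\xi_A$, and it does not move $A$ off itself. By Lemma~\ref{choice}, it preserves $A$.

(3) If $g$ fixed $\xi_P$, then by Lemma~\ref{choice} the sets $P$ and $gP$ would be equal, or disjoint, or have disjoint complements. Each option contradicts $gP<P$. So $g^\pm\ne\xi_P$, and each of $g^\pm$ lies in $P^\infty$ or $(P^c)^\infty$. Since $gP^\infty\subset P^\infty$, the point $g^+$ is in the closure of $P^\infty$, and hence in $P^\infty$. The same argument applies to $g^{-1}$ and $P^c$.
\end{proof}

The next lemma has to deal with elliptic elements of infinite order, which do not occur in the classical setting.

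\begin{lem}[Descending chains]\label{archimedean}
If $gP<P$, then no $Q\in\HH$ satisfies $Q\le g^nP$ for all $n\ge0$.
\end{lem}

\begin{proof}
Suppose that $Q$ exists. The element $g$ has infinite order. If $g$ is loxodromic, then the sets $g^{-n}Q^\infty\subset P^\infty$ accumulate at $g^-$, contrary to Lemma~\ref{nested}(3). So $g$ is elliptic, and $|g^n|\le D$ for some $D$ and all $n$.

For $R>0$ and $a\in G\cup\bX$, put $O_R(a)=\{v\in G:\gp va\ge R\}$.

\begin{claim*}
If $R$ is large, then each $O_R(a)$ meets $g^n\Fr P$ for only finitely many $n$.
\end{claim*}

In this paragraph, $C$ denotes constants independent of $R$ and $a$. Suppose that $v\in O_R(a)\cap g^n\Fr P$. Then $|g^{-n}v|\ge R-D$, so \eqref{horo} gives $\gp{v}{g^n\xi_P}\ge R/2-C$. Hence $\gp{a}{g^n\xi_P}\ge R/2-C$. For two such exponents $n$ and $m$, we get
\[
\gp{\xi_P}{g^{n-m}\xi_P}\ge R/2-C .
\]
Let $x$ be a point with $|x|=\lfloor R/4\rfloor$ on a fixed quasi-geodesic ray in $\hX$ from $1$ to $\xi_P$. For large $R$, the last inequality and the bound $|g^{n-m}|\le D$ show that $g^{n-m}$ moves both $1$ and $x$ by at most $C$. By acylindricity, only finitely many elements do so once $R$ is large. This proves the claim.

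Take $\zeta\in Q^\infty$ and $\eta\in(P^c)^\infty$. By Lemmas~\ref{sides}(1) and~\ref{ends}, a single component of $\{v:|v|\ge R\}$ contains all vertices near $\zeta$ or $\eta$. With \eqref{lift}, this gives a bi-infinite path in that component whose ends converge to $\eta$ and $\zeta$. The path is covered by $O_R(\eta)$, $O_R(\zeta)$ and finitely many sets $O_R(v)$. For every $n\ge0$ we have $\zeta\in(g^nP)^\infty$ and $\eta\in(g^nP^c)^\infty$, so the path meets $g^n\Fr P$. This contradicts the claim.
\end{proof}

\subsection{The real tree}

\begin{prop}\label{tree}
There is a non-nesting action of $G$ on an $\R$-tree $T$ such that:
\begin{enumerate}
\item arc stabilizers are finite of bounded order;
\item there is no global fixed point;
\item every infinite cyclic subgroup of codimension one fixes a point.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Construction.}
Let $\overline T$ be the set of functions $p\colon\HH\to[0,1]$ such that $p(P)+p(P^c)=1$, and such that $P<Q$ implies $p(P)=0$ or $p(Q)=1$. Enumerate the complementary pairs in $\HH$ as $\{P_n,P_n^c\}$, and give $\overline T$ the metric $\sum_n2^{-n}|p(P_n)-q(P_n)|$. This metric induces the product topology, so $G$ acts by homeomorphisms.

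By Lemma~\ref{nested}(1), the same definition applied to the first $n$ pairs gives a finite metric tree $T_n$ with one edge for each pair; see \cite{Dun79}. The restriction map $T_{n+1}\to T_n$ collapses one edge, and $\overline T$ is the inverse limit of these trees. So $\overline T$ is connected and $0$-hyperbolic, which means that it is an $\R$-tree. Each coordinate is monotone along each arc, because arcs are geodesics.

If $0<p(P)<1$, then all other coordinates of $p$, apart from $p(P^c)$, are forced to be $0$ or $1$. Thus $e_P=\{p:0<p(P)<1\}$ is an open interval, which we call an \emph{edge}. It is open in $\overline T$, and an element that fixes $P$ fixes $e_P$ pointwise. Every arc contains a subarc of an edge. Checking the four cases in Lemma~\ref{nested}(1) gives:
\begin{itemize}
\item[$(*)$] If an oriented arc meets $e_P$ and then a different edge $e_Q$, and the coordinates $P$ and $Q$ both increase along it, then $Q<P$.
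\end{itemize}
Let $T\subset\overline T$ be the convex hull of the union of the edges.

\smallskip
\emph{The action is non-nesting.}
Suppose that $gI\subsetneq I$ for a closed arc $I\subset T$. Replacing $g$ by $g^2$, we may assume that $g$ preserves the orientation of $I$. Choose an interior point $p$ of $I$ that lies in an edge $e_P$ and not in $gI$. Orient $I$ so that the sequence $g^np$ increases. Passing to $P^c$ if necessary, assume that the coordinate $P$ increases along $I$. Then so does each coordinate $g^nP$. The edges $e_{g^nP}$ are distinct, since no positive power of $g$ fixes $p$. By the definition of $T$, we can extend $I$ in the positive direction to an arc that ends in an edge $e_Q$, where the coordinate $Q$ increases. By $(*)$, we have $gP<P$ and $Q\le g^nP$ for all $n\geq 0$. This contradicts Lemma~\ref{archimedean}.

\smallskip
\emph{Properties \textup{(1)} and \textup{(2)}.}
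An element that fixes an arc fixes a subarc of some $e_P$, and so it fixes $P$. Lemma~\ref{nested}(2) gives (1). Suppose that $p$ is a global fixed point. By Lemma~\ref{sides}(3), there is $g$ with $gA<A^c$. Then $p(gA)=0$ or $p(A^c)=1$, and in both cases $p(A)=0$. In the same way $p(A^c)=0$, which is absurd.

\smallskip
\emph{Property \textup{(3)}.}
Let $\langle g\rangle$ be infinite and of codimension one, with witness $D$. Since $\hX$ is one-ended, Proposition~\ref{deep} shows that $g$ is loxodromic and that $D$ is a cut. Suppose that $g$ fixes no point of $T$. Then $g$ translates along a line, and $(*)$ gives $P\in\HH$ with $gP<P$. By Lemma~\ref{nested}(3),
\[
g^+\in(gP)^\infty,\qquad g^-\in(P^c)^\infty,\qquad \xi_P\ne g^\pm .
\]
Every unbounded sequence in $\Fr D$ accumulates at $g^+$ or $g^-$, and $\Fr D$ has no other limit points. Exchanging $D$ and $D^c$ if necessary, we may assume that $\xi_P\in(D^c)^\infty$. Then $g^n\xi_P\in(D^c)^\infty$ for all $n$. By Lemma~\ref{corner}, the set $D\cap P\cap gP^c$ is bounded.

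Now take $\zeta\in D^\infty\setminus\{g^\pm\}$. No point $g^n\zeta$ equals $\xi_P$, so each lies in $P^\infty$ or in $(P^c)^\infty$. The first case occurs for $n\gg0$ and the second for $n\ll0$. Choose $n$ with $g^n\zeta\in P^\infty$ and $g^{n-1}\zeta\in(P^c)^\infty$. Then $g^n\zeta\in(D\cap P\cap gP^c)^\infty$, which is impossible for a bounded set.
\end{proof}

\subsection{Ruling out the action}

\begin{proof}[Proof of Theorem~\ref{nohorocut}]
By Proposition~\ref{deep}, $G$ has no elliptic codimension-one subgroup. In particular $G$ is one-ended, so it has a decomposition as in Theorem~\ref{jsj}. The edge groups have codimension one, as do their infinite cyclic subgroups. No vertex group is virtually abelian of rank at least two. Indeed, such a group would be elliptic, so it would be different from $G$ and would contain an elliptic edge group.

Let $V$ be a hanging Fuchsian vertex group, acting on $\Omega$, and let $g\in V$ have infinite order. We claim that a nontrivial power of $g$ generates a codimension-one subgroup of $G$. If $g$ preserves a boundary line of $\Omega$, then a power of $g$ lies in a conjugate of an edge group. Otherwise the axis of $g$ is disjoint from the boundary lines, and it divides $\Omega$ into two halves, neither of which lies near the axis. In the tree of spaces for the decomposition, all other pieces are attached to $\Omega$ along boundary lines. So the axis divides the whole tree of spaces into two $\langle g^2\rangle$-invariant parts, neither of them $\langle g^2\rangle$-cocompact. This proves the claim.

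Choose a finite generating set for each edge group and each hanging Fuchsian vertex group. Let $F$ consist of these generators, together with the products of two generators from the same set. By Proposition~\ref{tree}(3), each element of $F$ has a positive power that fixes a point of $T$. Apply Theorem~\ref{levitt} to the cyclic groups generated by these powers. We obtain an isometric action on an $\R$-tree $T_0$ with no global fixed point and with finite arc stabilizers of bounded order. Each element of $F$ fixes a point of $T_0$. By Serre's lemma, so does each edge group and each hanging Fuchsian vertex group.

Let $V$ be a rigid vertex group. If $V$ is virtually cyclic, then it contains an edge group with finite index, so it fixes a point of $T_0$. Otherwise $V$ is not virtually abelian. If it fixed no point of $T_0$, then Theorem~\ref{rips} would give a splitting of $V$ over a virtually cyclic group, relative to the incident edge groups. This would refine the decomposition of $G$ to one in which $V$ fixes no point, contrary to rigidity.

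So every vertex group fixes a point of $T_0$. Vertex and edge groups are infinite and arc stabilizers are finite, so each of these groups fixes exactly one point. Hence the stabilizers of adjacent vertices of the Bass--Serre tree fix the same point of $T_0$. It follows that this point is fixed by $G$, a contradiction.
\end{proof}

\section{Linear connectedness of \texorpdfstring{$\bX$}{the Gromov boundary}}\label{linear}

We now turn Theorem~\ref{nohorocut} into a uniform statement and use it to build paths in $\bX$. The uniform statement is a version of the condition $(\ddagger)$ of Bestvina--Mess \cite{BM91}. It measures lengths of paths in $X$, where balls are finite, and it measures distance from the basepoint in $\hX$.

\subsection{Uniform detours}
Let $c$ be the constant of Lemma~\ref{escape}.

\begin{prop}\label{detour}
Suppose that $\hX$ is one-ended. For every $K$ there is $M$ with the following property. If $p,u,v\in G$ and $d_X(u,v)\le K$, then $u$ and $v$ are joined by a path in $X$ of length at most $M$ whose vertices $w$ satisfy
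\[
d(p,w)\ge\min\{d(p,u),d(p,v)\}-2c .
\]
\end{prop}

\begin{proof}
Suppose not. After translating and passing to a subsequence, we find a fixed $v$ and points $p_n$ such that the conclusion fails for $(p_n,1,v)$ with $M=n$. The functions $d(p_n,\cdot)-d(p_n,1)$ are integer valued and $1$-Lipschitz, and they vanish at $1$. After passing to a further subsequence, they converge pointwise to a function $b$, and they eventually agree with $b$ on each finite set. We may also assume that two fixed rays $\gamma_i$ and $v\gamma_j$ escape from every $p_n$.

Put $t=\min\{0,b(v)\}-2c$. No path in $\{b\ge t\}$ joins $1$ to $v$, since such a path would satisfy the conclusion for large $n$. Let $A$ be the component of $\{b\ge t\}$ that contains $1$. Then $\Fr A\subset\{b\le t+1\}$. By \eqref{away}, both rays lie in $\{b\ge t\}$, so $\gamma_i\subset A$ and $v\gamma_j\subset A^c$.

By Lemma~\ref{ends}, $\Fr A$ is unbounded. For each $w\in\Fr A$ and all large $n$, we have $\gp{p_n}{w}\ge(|w|-t-1)/2$. Hence $p_n$ converges to a point $\xi\in\bX$, and $b-b_\xi$ is bounded. So $\Fr A$ lies in a horoball centered at $\xi$. The endpoints $\zeta_i$ and $v\zeta_j$ differ from $\xi$, because the two rays escape from every $p_n$. By Lemma~\ref{sides}(1), these endpoints lie in $A^\infty$ and $(A^c)^\infty$ respectively. Thus $A$ is a horocut, contrary to Theorem~\ref{nohorocut}.
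\end{proof}

\subsection{Paths in the boundary}
The subdivision argument below is modeled on \cite{BM91,BK05,Wri24}.

\begin{proof}[Proof of Theorem~\ref{cutpoint}]
An unbounded Cayley graph of a virtually cyclic group has two ends, so we are in the setting of Subsection~\ref{setup}. In this proof, $C$ denotes constants that depend only on $X$ and $\hX$.

By Lemma~\ref{escape}, there is $K_0$ such that for each $u\in G$ we can choose $u^+\in G$ with
\[
d_X(u,u^+)\le K_0,\qquad |u^+|\ge|u|+2c+1 .
\]
Call a pair $e=(u,v)$ with $d_X(u,v)\le1$ a \emph{step}, and put $|e|=\min\{|u|,|v|\}$. Let $M\ge2$ be an integer given by Proposition~\ref{detour} for $K=2K_0+1$. Taking $p=1$, we can choose for each step $e=(u,v)$ a sequence of exactly $M$ consecutive steps from $u^+$ to $v^+$, each of which satisfies $|e'|\ge|e|+1$. We call them the \emph{children} of $e$.

\smallskip
\noindent\textbf{The path above a step.}
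The $M^n$ descendants of $e$ in generation $n$ are consecutive. We assign them, in order, to the $M^n$ equal subintervals of $[0,1]$. For $s\in[0,1]$, choose a nested sequence of these intervals containing $s$. This gives steps $e=e_0,e_1,\dots$ with initial vertices $w_0,w_1,\dots$, and
\begin{equation}\label{lineage}
d_X(w_n,w_{n+1})\le K_0+M,\qquad |e_{n+1}|\ge|e_n|+1 .
\end{equation}
Hence $\gp{w_n}{w_{n+1}}\ge|e|+n-C$. By \eqref{chain}, the sequence $w_n$ converges to a point $f_e(s)\in\bX$, and
\begin{equation}\label{close}
\gp{w_n}{f_e(s)}\ge|e|+n-C .
\end{equation}
If $|s-s'|\le M^{-n}$, then the corresponding vertices $w_n$ and $w_n'$ are at distance at most $2$, so $\gp{f_e(s)}{f_e(s')}\ge n-C$. Thus $f_e$ is well defined and continuous. It is a path from $u^\infty$ to $v^\infty$, where $u^\infty$ denotes the limit of $u,u^+,u^{++},\dots$.

\smallskip
\noindent\textbf{Joining two boundary points.}
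Let $\zeta\neq\eta$ in $\bX$, and put $r=\gp\zeta\eta$. Choose vertices $u_n$, for $n\in\Z$, such that $\gp{u_n}\zeta\ge r+n$ when $n\ge0$ and $\gp{u_n}\eta\ge r+|n|$ when $n<0$. Join $u_n$ to $u_{n+1}$ by a finite path as in \eqref{lift}. Each vertex $w$ of this path has Gromov product at least $r+|n|-C$ with $\zeta$ if $n\ge0$, and with $\eta$ if $n<0$. In particular $|w|\ge r+|n|-C$. By \eqref{close}, the same bound on Gromov products holds, with a larger $C$, for all points of $f_e$, where $e$ is any step of the path.

So the concatenation of all these paths $f_e$ extends continuously to a path from $\eta$ to $\zeta$. Each of its points $\theta$ satisfies
\begin{equation}\label{final}
\gp\theta\zeta\ge\gp\zeta\eta-C .
\end{equation}
Its diameter in a visual metric is therefore at most a fixed multiple of the distance from $\zeta$ to $\eta$. Hence $\bX$ is linearly connected.

\smallskip
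\noindent\textbf{There are no cut points.}
Since $G$ acts transitively on the vertices, we can find a path satisfying \eqref{final} for any basepoint $p$, with the same constant. Let $\xi,\zeta,\eta$ be distinct, and let $p$ tend to $\xi$ along a quasi-geodesic from $\zeta$ to $\xi$. Then $\gp\xi\zeta_p$ stays bounded, while $\gp\zeta\eta_p\to\infty$. So for a suitable $p$, the path from $\eta$ to $\zeta$ avoids $\xi$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ is virtually cyclic, then $G$ and $\hX$ have two ends and all six conditions fail. Assume that it is not.

For any HHG structure, (b)$\Rightarrow$(a) is clear, (a)$\Rightarrow$(c) is Lemma~\ref{ends}, and (c)$\Rightarrow$(b) is Theorem~\ref{cutpoint}. By Proposition~\ref{deep}, condition (c) implies that no codimension-one subgroup is elliptic. That statement implies (d), by \ref{ell}. Finally (d)$\Rightarrow$(c) by Theorem~\ref{converse}.

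Now use the maximized structure. A subgroup is then elliptic if and only if it contains no Morse element, so (e) is equivalent to the conditions above. The implication (f)$\Rightarrow$(a) holds because $\iota$ is continuous and has dense image.

It remains to prove (c)$\Rightarrow$(f). Let $\alpha$ be a Morse geodesic ray in $X$ starting at $1$. It is a quasi-geodesic in $\hX$. Concatenating the paths $f_e$ over the steps $e$ of $\alpha$ gives a path $f$ in $\bX$ from $1^\infty$ to $\iota(\alpha)$. Every point of $f_e$ is the limit of a sequence that follows $\alpha$ up to $e$ and then continues as in \eqref{lineage}. Along this sequence, consecutive terms are a bounded $d_X$-distance apart, and $|\cdot|$ increases at a linear rate up to an additive error. The constants depend only on $\alpha$. So these sequences are uniform quasi-geodesics in both $X$ and $\hX$, and they are uniformly Morse.

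Endpoints of uniformly Morse rays from $1$ lie in a compact subset of $\partial_MG$ \cite{Cor17}, and $\iota$ restricts to a topological embedding on that subset. Thus $f$ lifts to a path in $\partial_MG$. Its initial point does not depend on $\alpha$, so $\partial_MG$ is connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{examples}]
In both cases $G$ is not virtually cyclic. A group with property (T) has no codimension-one subgroup \cite{NR98}, so case (1) follows from Theorem~\ref{main}.

In case (2), suppose that $\hX$ is not one-ended. Take a bounded cut $A$ and a subgroup $K$ as in Theorem~\ref{converse}. The image of $K$ in $G/N$ has infinite index, so there are cosets $Ng=gN$ at arbitrarily large $d_X$-distance from $\Fr A$. Since $N$ is finitely generated, a sufficiently distant coset lies entirely in $A$ or entirely in $A^c$. On the other hand, an infinite normal subgroup contains a loxodromic element \cite[Section~7]{Osi16}. The limit set of $Ng$, which equals that of $N$, is therefore nonempty, closed and $G$-invariant. So it is all of $\bX$. This contradicts the fact that $A$ is a cut.
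\end{proof}

\section{Application to group splittings}\label{application}

This section proves Theorem~\ref{splittings}. A direct product of two infinite groups is neither virtually cyclic nor acylindrically hyperbolic \cite{Osi16}, so unbounded product subgroups are elliptic. By Proposition~\ref{deep}, one direction of Mu's conjecture is true: a splitting over a subgroup of an unbounded product subgroup disconnects $\bX$. The next two examples disprove the other direction, and they give parts (1) and (2) of the theorem.

\begin{exa}[A group with no splittings]
Let $\Gamma$ be the graph with vertices $a_i,b_i$, for $i\in\Z/5$, in which two vertices are adjacent when their indices differ by $\pm1$. Let $F=(\Z/2)^5\rtimes D_5$ act on $\Gamma$ by exchanging $a_i$ with $b_i$ and by dihedral permutations of the indices. Put $G=W_\Gamma\rtimes F$, where $W_\Gamma$ is the right-angled Coxeter group. The group $G$ acts geometrically on the Davis complex and preserves its standard factor system, so $G$ is an HHG \cite{BHS17}.

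The graph $\Gamma$ is connected, is not a join, and has no separating clique. Hence $G$ is one-ended and contains Morse elements; see \cite[Sections~2 and~3]{Mu26}. The group $W_\Gamma$ splits over $H=\langle a_1,b_1,a_4,b_4\rangle$, so $H$ has codimension one in $G$. Since $H$ lies in the unbounded product subgroup $H\times\langle a_0,b_0\rangle$, the boundary $\bX$ is disconnected.

Let $F_0$ be the stabilizer of $a_0$ in $F$, and let $\sigma\in F$ be the involution induced by $i\mapsto1-i$. Then $\langle F_0,\sigma\rangle=F$, so $G$ is generated by the three subgroups $\langle a_0\rangle$, $F_0$ and $\langle\sigma\rangle$. Any two of them generate a finite group: these groups are $F$, $\langle a_0\rangle\times F_0$ and $\langle a_0,a_1\rangle\rtimes\langle\sigma\rangle$. In an action of $G$ on a tree, the three fixed subtrees therefore meet pairwise, and so they have a common point. Thus $G$ does not split.
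\end{exa}

\begin{exa}[A product region that is not a product subgroup]
Let $\Lambda$ be a simple group acting geometrically on a product of two trees \cite{BuM00}. It is an HHG \cite{BHS17}. By \cite{AMO07}, the group $\Lambda*\Z$ has a non-elementary quotient $B$ that has property (T) and is hyperbolic relative to a proper subgroup isomorphic to $\Lambda$. Let $G=B*_\Lambda B$. Then $G$ is hyperbolic relative to $\Lambda$ \cite{Dah03}, so it is an HHG \cite[Section~9]{BHS19} and contains Morse elements. The subgroup $\Lambda$ has codimension one and contains no Morse element. Hence $\bX$ is disconnected.

Let a finite-index subgroup $G_0\le G$ act on a tree $T'$ with no fixed point. Each vertex stabilizer for the action of $G_0$ on the Bass--Serre tree of $B*_\Lambda B$ has property (T), so it fixes a vertex of $T'$. Choose these vertices equivariantly. Some pair of adjacent vertices of the Bass--Serre tree is sent to distinct vertices of $T'$. Since $\Lambda$ is infinite and simple, $G_0$ contains all conjugates of $\Lambda$. So some edge stabilizer of $T'$ contains a conjugate of $\Lambda$. In particular $G$ is one-ended.

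An unbounded product subgroup of a relatively hyperbolic group is parabolic. If it contained a conjugate of $\Lambda$, it would equal that conjugate, which is simple. So $G_0$ does not split over a subgroup of an unbounded product subgroup.
\end{exa}

Finally, we use separability to turn a cut into a splitting of a finite-index subgroup.

\begin{proof}[Proof of Theorem~\ref{splittings}\textup{(3)}]
An edge group of a splitting of a finite-index subgroup has codimension one in $G$. So one direction follows from Theorem~\ref{main}.

Conversely, suppose that $\bX$ is disconnected. By Theorems~\ref{main} and~\ref{converse}, there is a bounded cut $A$ with $K$-finite frontier. Since $G$ is one-ended, $K$ is the stabilizer of a proper domain with unbounded hyperbolic space, so $K$ is separable. Fix a finite presentation of $G$. Let $N$ be the $R$-neighborhood of $K$ in $X$, with $R$ so large that $N$ contains every relator loop meeting $\Fr A$. The set $N$ is bounded.

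\smallskip
\noindent\emph{A connected separator.}
For a component $N'$ of $N$, consider the edges from $A$ to $A^c$ that lie in $N'$. Each relator loop crosses this set of edges an even number of times, and hence so does every loop in $X$. Choose a bi-infinite path whose ends converge to points of $A^\infty$ and $(A^c)^\infty$. It meets $N$ finitely often and passes between $A$ and $A^c$ an odd number of times. So an odd number of these passages occur in some component $N_0$ of $N$. The two ends of the path then lie in different components of $G\setminus N_0$. Let $D$ be one of these two components. It is a bounded cut.

\smallskip
\noindent\emph{Nested translates.}
By separability, there is a finite-index subgroup $G_0\ge K$ such that every element of $G_0\setminus K$ has word length greater than $2R$ in $X$. Then $gN\cap N=\emptyset$ for $g\in G_0\setminus K$. So the $G_0$-translates of $N_0$ are equal or disjoint, and the stabilizer of $N_0$ in $G_0$ lies in $K$.

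Let $g\in G_0$. If $gN_0=N_0$, then $gD$ and $D$ are equal or disjoint. Otherwise, let $P\in\{D,D^c\}$ be the side that misses $gN_0$, and let $Q\in\{gD,gD^c\}$ be the side that misses $N_0$. The set $P\cup N_0$ is connected and misses $gN_0$. It therefore lies on one side of $gD$, so it misses $Q$. Thus the $G_0$-translates of $D$ are nested.

Each edge of $X$ joins $gD$ to $gD^c$ for at most two of the translates $gD$. By \cite{Dun79}, the sets $gD$ and $gD^c$ are the oriented edges of a simplicial $G_0$-tree. Applying Lemma~\ref{sides}(3) to $D$ and to $D^c$ gives $g\in G_0$ with $gD\subsetneq D$, so the action has no fixed point. After subdividing to remove inversions, we obtain a splitting of $G_0$ over the stabilizer of $D$. This stabilizer preserves $N_0$, so it is contained in $K$.
\end{proof}

\end{document}
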